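\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of the hard Lefschetz theorem for even valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Alesker's hard Lefschetz theorem for the
product of even translation invariant valuations. It uses Klain's
injectivity theorem and textbook facts about representations of
$SO(n)$. It needs no description of the range of the Klain
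imbedding, no inversion theorem for the Radon transform, and no
differential forms.
\end{abstract}
\setcounter{section}{-1}
\section{Introduction.}

Let $V$ be a Euclidean space of dimension $n$, and let $V_1$ be the
first intrinsic volume. Alesker \cite{alesker-hl} proved that for
$i<n/2$ multiplication by $V_1^{n-2i}$ maps the smooth even
valuations of degree $i$ isomorphically onto those of degree $n-i$.
The purpose of this article is to give a simpler proof of this
result (Theorem \ref{main}). In Section 3 we note that the same
argument gives the other hard Lefschetz theorem for even
valuations, from \cite{alesker-jdg}.

The original proof rests on three substantial results. The first
identifies the smooth even valuations with the range of the cosine
transform \cite{alesker-bernstein}; it depends on the irreducibility
theorem \cite{alesker-gafa} and the Casselman-Wallach theorem. The
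other two are the bijectivity of the Radon transform \cite{ggr} and
the duality between the degrees $i$ and $n-i$ \cite{alesker-jdg}. A
second proof \cite{alesker-fourier}, which covers odd valuations as
well, applies the Fourier transform on valuations (see also
\cite{faifman-wannerer}) to a theorem of Bernig and Br\"ocker
\cite{bernig-brocker}. That theorem was reproved by Kotrbat\'y and
Wannerer \cite{kw}, who construct all highest weight valuations, and
it was generalized in \cite{bkw}. These arguments use the
representation of smooth valuations by differential forms, itself a
difficult theorem (see \cite{hk} for a recent proof).

Our argument avoids the question of which valuations exist. We
imbed the smooth even valuations of degrees $i$ and $n-i$ as
subspaces $X$ and $Y$ of the functions on one Grassmannian. Cutting
by hyperplanes raises the degree of a valuation, and adding segments
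lowers it. The resulting maps $X\to Y$ and $Y\to X$ are both given
by the same Radon transform $M$. Up to sign, each eigenvalue of $M$
is the integral of a non-negative function, and this gives at once
a polynomial lower bound for it. So one can divide by the
eigenvalues without leaving $X$ or $Y$. Hence
$$Y\subset MY\subset X\subset MX\subset Y,$$
and $MX=Y$ is the required surjectivity.

Most of the ingredients have appeared before. The formula for
multiplication by $V_1$ is due to Bernig \cite{bernig}. Schuster and
Wannerer \cite{schuster-wannerer} showed that the two Lefschetz
operators act on Klain functions as Radon transforms; see \cite{bho}
for continuous valuations. The highest weight vectors we use are
those of Strichartz \cite{strichartz}. Grinberg \cite{grinberg}
studied the Radon transform through highest weight vectors, and
Kotrbat\'y \cite{kotrbaty} used them to find the signs of its
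eigenvalues. Lemma \ref{bound} is a quantitative form of this
positivity argument. The passage from eigenvalue bounds to smooth
vectors goes back to Sugiura \cite{sugiura} and serves the same
purpose in \cite{kw}. Our contribution is to combine these steps so
that neither $X$ nor $Y$ has to be described. All of them are proved
below. The argument does not treat odd valuations.

\section{Background.}

We write $D$ for the unit ball of $V$, $Gr_k(V)$ for the
Grassmannian of linear $k$-subspaces, and $Pr_E$ for the orthogonal
projection onto $E$. Grassmannians and compact groups carry their
invariant probability measures.

A {\itshape valuation} is a complex valued function $\phi$ on the
convex compact subsets of $V$ such that $\phi(\emptyset)=0$ and
$$\phi(K_1\cup K_2)+\phi(K_1\cap K_2)=\phi(K_1)+\phi(K_2)$$
whenever $K_1\cup K_2$ is convex. Let $Val(V)$ be the space of
translation invariant valuations which are continuous in the
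Hausdorff metric. It is the direct sum of the subspaces $Val_k(V)$ of
$k$-homogeneous valuations, $0\leq k\leq n$ \cite{mcmullen}, and it
is a Banach space with the norm $\sup_{K\subset D}|\phi(K)|$. The
condition $\phi(-K)=\phi(K)$ defines the closed subspace
$Val_k^{ev}(V)\subset Val_k(V)$.

The group $GL(V)$ acts by $(g\phi)(K)=\phi(g^{-1}K)$. A valuation
$\phi$ is {\itshape smooth} if $g\mapsto g\phi$ is a $C^\infty$ map
into this Banach space. As for any Banach representation, the smooth
vectors form a dense subspace, marked by the superscript $sm$. It is
a Fr\'echet space in the $C^\infty$ topology of the maps
$g\mapsto g\phi$, and the group and its Lie algebra act on it
continuously.

\begin{theorem}[Hadwiger \cite{hadwiger}, Klain \cite{klain}]
\label{klain}
The restriction of $\phi\in Val_k^{ev}(V)$ to any $E\in Gr_k(V)$
equals $Kl_\phi(E)\cdot vol_k$ for some number $Kl_\phi(E)$. The map
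$\phi\mapsto Kl_\phi$ is injective.
\end{theorem}

Since $Kl_\phi(E)=\phi(D\cap E)/vol_k(D\cap E)$, this
{\itshape Klain imbedding} is a bounded operator into the space
$C(Gr_k(V))$ of continuous functions. It commutes with $O(n)$.

Let us define the two operators which change the degree. For
$0\neq v\in V$ put $H_{v,t}=\{x:\langle v,x\rangle=t\}$ and
$$(\cl_v\phi)(K)=\int_\RR\phi(K\cap H_{v,t})\,dt,\qquad
(\Lambda_v\phi)(K)=\phi(K+[0,v])-\phi(K).$$
We average over $v$ with a Gaussian weight:
$$\cl=\int_V\cl_v\,e^{-|v|^2}dv,\qquad
\Lambda=\int_V\Lambda_v\,e^{-|v|^2}dv.$$

\begin{proposition}\label{operators}
These formulas define bounded operators
$$\cl:Val_k(V)\to Val_{k+1}(V),\qquad
\Lambda:Val_{k+1}(V)\to Val_k(V).$$
They commute with $O(n)$, hence preserve evenness, and they restrict
to continuous maps between the spaces of smooth valuations.
\end{proposition}
{\bf Proof.} Both $\cl_v\phi$ and $\Lambda_v\phi$ are translation
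invariant valuations, and their values are continuous in $(v,K)$.
For $\cl_v$ this follows by dominated convergence: the integrand is
continuous at $(v,K)$ unless $t$ is the maximum or the minimum of
$\langle v,\cdot\rangle$ on $K$.

Rescaling $t$ shows that $\cl_v$ raises the degree by one. For
$s,t>0$ the sets $K+[-sv,0]$ and $K+[0,tv]$ have intersection $K$
and union $K+[-sv,tv]$. Thus
$\Lambda_{(s+t)v}=\Lambda_{sv}+\Lambda_{tv}$, and by continuity
$\Lambda_{tv}=t\Lambda_v$. It follows that $\Lambda_v$ lowers the
degree by one. The norms of $\cl_v$ and $\Lambda_v$ are $O(|v|)$, so
$\cl$ and $\Lambda$ are well defined and bounded.

For $g\in GL(V)$ we have $g\cl_vg^{-1}=\cl_{(g^*)^{-1}v}$ and
$g\Lambda_vg^{-1}=\Lambda_{gv}$. Therefore
$$g\cl g^{-1}=|\det g|\int_V\cl_v\,e^{-|g^*v|^2}dv,\qquad
g\Lambda g^{-1}=\frac{1}{|\det g|}\int_V\Lambda_v\,e^{-|g^{-1}v|^2}dv.$$
For orthogonal $g$ these are $\cl$ and $\Lambda$. In general only the
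weights depend on $g$, and they do so smoothly as elements of
$L^1(V,|v|dv)$. So both operators are smooth functions of $g$ in the
operator norm. The last assertion follows from the Leibniz rule
applied to $g\cl\phi=(g\cl g^{-1})(g\phi)$, and likewise for
$\Lambda$. \qed

\medskip
Let us recall the product \cite{alesker-mult}. The valuations
$\phi_A(K)=vol_n(K+A)$, where $A$ is a convex body with smooth
positively curved boundary, span a dense subspace of $Val(V)^{sm}$.
The product is the continuous, commutative and associative bilinear
operation on $Val(V)^{sm}$ determined by
$$(\phi_A\cdot\phi_B)(K)=vol_{2n}(\Delta(K)+A\times B),\qquad
\Delta(x)=(x,x).$$
This construction, which relies on \cite{alesker-gafa}, is needed to
state the theorem. We use it only in the next proposition.

\begin{proposition}\label{product}
There is $c>0$ such that $V_1\cdot\phi=c\,\cl\phi$ for all
$\phi\in Val(V)^{sm}$.
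\end{proposition}
{\bf Proof.} Let $\chi$ be the Euler characteristic. Then
$(\cl_v\chi)(K)$ is $|v|$ times the width of $K$ in the direction
$v$. As $V_1$ is a positive multiple of the mean width,
$V_1=c\,\cl\chi$ with $c>0$.

The fiber of $\Delta(K)+A\times B$ over a point $x$ of the first
factor is $(K\cap(x-A))+B$. Hence
$$(\phi_A\cdot\psi)(K)=\int_V\psi(K\cap(x-A))\,dx$$
for $\psi=\phi_B$, and by density for all smooth $\psi$. Take
$\psi=\cl\chi$ and integrate first in $x$, using
$\int_V\chi(K\cap H_{v,t}\cap(x-A))\,dx=\phi_A(K\cap H_{v,t})$. We
get $\phi_A\cdot\cl\chi=\cl\phi_A$. This is the assertion for
$\phi=\phi_A$, and the general case follows by density. \qed

\medskip
In particular, multiplication by $V_1$ has a unique continuous
extension to all of $Val(V)$, namely $c\,\cl$.

\section{The hard Lefschetz theorem for the product.}

\begin{theorem}[Alesker \cite{alesker-hl}]\label{main}
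For $0\leq i<n/2$ the map
$$Val_i^{ev}(V)^{sm}\to Val_{n-i}^{ev}(V)^{sm},\qquad
\phi\mapsto V_1^{n-2i}\cdot\phi,$$
is an isomorphism of Fr\'echet spaces. For $0\leq p\leq n-2i$ the map
$\phi\mapsto V_1^p\cdot\phi$ from $Val_i^{ev}(V)$ to
$Val_{i+p}^{ev}(V)$ is injective.
\end{theorem}

By Proposition \ref{product} we may replace multiplication by $V_1$
with $\cl$. Theorem \ref{klain} gives imbeddings $\alpha$ of
$Val_i^{ev}(V)$ and $\beta$ of $Val_{n-i}^{ev}(V)$ into the same
space $C(Gr_i(V))$:
$$(\alpha\phi)(E)=Kl_\phi(E),\qquad (\beta\psi)(E)=Kl_\psi(E^\perp).$$
On this space consider the Radon transform
$$(Mf)(E)=\int_{Gr_i(E^\perp)}f(F)\,dF.$$
It is bounded and commutes with $O(n)$.

\begin{lemma}\label{radon}
There are constants $c_1,c_2>0$ such that
$$\beta\circ\cl^{n-2i}=c_1\,M\circ\alpha,\qquad
\alpha\circ\Lambda^{n-2i}=c_2\,M\circ\beta.$$
\end{lemma}
{\bf Proof.} Let $\phi\in Val_k^{ev}(V)$ and $F\in Gr_{k+1}(V)$, and
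suppose that $w=Pr_Fv\neq0$. For $K\subset F$ the sections
$K\cap H_{v,t}$ lie in translates of $F\cap w^\perp$, and the
integral of their $k$-volumes over $t$ is $|w|\,vol_{k+1}(K)$. Thus
$$Kl_{\cl_v\phi}(F)=|w|\,Kl_\phi(F\cap w^\perp).$$
Next let $\psi\in Val_{k+1}^{ev}(V)$ and $E\in Gr_k(V)$, and suppose
that $w=Pr_{E^\perp}v\neq0$. For $K\subset E$ the sets $K+[0,v]$ and
$K$ lie in $E+\RR w$, where their volumes are $|w|\,vol_k(K)$ and
$0$. Thus
$$Kl_{\Lambda_v\psi}(E)=|w|\,Kl_\psi(E+\RR w).$$

For Gaussian $v$ the direction of $w$ is uniformly distributed and
independent of $|w|$. So, up to positive constants,
$Kl_{\cl\phi}(F)$ is the mean of $Kl_\phi$ over the $k$-subspaces of
$F$, and $Kl_{\Lambda\psi}(E)$ is the mean of $Kl_\psi$ over the
$(k+1)$-subspaces containing $E$. Iterate $n-2i$ times. By the
uniqueness of invariant measures we obtain the mean over the
$i$-subspaces of a given $(n-i)$-subspace, and the mean over the
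$(n-i)$-subspaces containing a given $i$-subspace. These are the two
formulas. \qed

\medskip
Let us diagonalize $M$. For $i=0$ it is the identity of $\CC$, so
assume for now that $i\geq1$. Put $l=\lfloor n/2\rfloor$, fix
orthonormal vectors $e_1,e_1',\dots,e_l,e_l'$, and set
$$z_a=e_a+\sqrt{-1}\,e_a',\qquad E_0=span(e_1,\dots,e_i),\qquad
E_1=span(e_1',\dots,e_i').$$
Extend the scalar product bilinearly to $V\otimes\CC$. For
$1\leq j\leq i$ and $m\in\ZZ_{\geq0}^i$ define functions on $Gr_i(V)$
by
$$q_j(E)=\det\big(\langle Pr_Ez_a,Pr_Ez_b\rangle\big)_{a,b=1}^j,\qquad
h_m=q_1^{m_1}\cdots q_i^{m_i},$$
and put $|m|=\sum_j jm_j$. Note that $q_j(E_0)=1$ and
$q_j(E_1)=(-1)^j$.

We take the usual positive roots of $SO(n)$, for which
$\zeta_j=z_1\wedge\dots\wedge z_j$ is a highest weight vector of
weight $\eps_1+\dots+\eps_j$. The function
$q_j(E)=\langle(\wedge^jPr_E)\zeta_j,\zeta_j\rangle$ is the image of
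$\zeta_j\otimes\zeta_j$ under an equivariant linear map. Hence $h_m$
is a highest weight vector of weight
$\lam_m=\sum_j2m_j(\eps_1+\dots+\eps_j)$. It belongs to $\cp_{|m|}$,
where $\cp_d$ denotes the finite dimensional module of functions on
$Gr_i(V)$ which are polynomials of degree at most $d$ in the matrix
entries of $Pr_E$. Consequently the $h_m$ generate irreducible,
pairwise non-isomorphic $SO(n)$-modules $\ch_m$, and
$\dim\ch_m\leq(1+|m|)^{n^2}$.

\begin{claim}\label{dense}
The sum of the spaces $\ch_m$ is dense in $C(Gr_i(V))$.
\end{claim}

This is classical (see \cite{james-constantine}, \cite{strichartz});
we include a proof after the next lemma. It implies that
$L^2(Gr_i(V))$ is the orthogonal sum of the $\ch_m$. By Schur's
lemma $M$ acts on $\ch_m$ by a scalar $\mu_m$.

\begin{lemma}\label{bound}
There is $c>0$ such that $|\mu_m|\geq c\,(1+|m|)^{-i(n-2i)}$ for all
$m$.
\end{lemma}
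{\bf Proof.} Evaluating $Mh_m=\mu_mh_m$ at $E_1$ we get
$$(-1)^{|m|}\mu_m=\int_{Gr_i(E_1^\perp)}h_m(F)\,dF.$$
If $F\subset E_1^\perp$, then $Pr_Fz_a=Pr_Fe_a$ for $a\leq i$. So
each $q_j(F)$ is the Gram determinant of real vectors, and the
integrand is non-negative.

The manifold $Gr_i(E_1^\perp)$ has dimension $i(n-2i)$ and contains
the point $E_0$, where all $q_j$ equal $1$. Let $C\geq1$ be a common
Lipschitz constant of the $q_j$ in an invariant Riemannian metric,
and put $\delta=\frac{1}{2(1+|m|)}$. On the ball of radius
$\delta/C$ about $E_0$ we have $h_m\geq(1-\delta)^{|m|}\geq1/2$. The
measure of this ball is at least a positive constant times
$\delta^{i(n-2i)}$. \qed

\medskip
{\bf Proof} of Claim \ref{dense}. By the Stone-Weierstrass theorem it
suffices to show that $\cp_d=\bigoplus_{|m|\leq d}\ch_m$. Let $S$ be
the stabilizer of $E_0$ in $SO(n)$. Every irreducible summand of
$\cp_d$ contains a non-zero $S$-invariant function, obtained by
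averaging a function which does not vanish at $E_0$. So it is enough
to bound the dimension of the $S$-invariants in $\cp_d$ by the number
of $m$ with $|m|\leq d$.

By the normal form given by principal angles, each orbit of
$O(E_0)\times O(E_0^\perp)$ contains a subspace
$$E(\theta)=span\{\cos\theta_a\,e_a+\sin\theta_a\,e_a':1\leq a\leq i\}.$$
The orbit is unchanged by permutations and sign changes of the
$\theta_a$. Since $n>2i$, some reflection fixes all $e_a,e_a'$ with
$a\leq i$, so these orbits are also the orbits of $S$. An invariant
$f\in\cp_d$ is therefore determined by $f(E(\theta))$. This is a
polynomial of degree at most $d$ in the $\cos2\theta_a$ and
$\sin2\theta_a$, symmetric and even in each $\theta_a$. Hence it is a
symmetric polynomial of degree at most $d$ in the $\cos2\theta_a$.
Such polynomials are spanned by the products
$\sigma_1^{m_1}\cdots\sigma_i^{m_i}$ of elementary symmetric
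polynomials with $|m|\leq d$. \qed

\medskip
Now allow $i=0$ again, and put
$$X=\alpha\big(Val_i^{ev}(V)^{sm}\big),\qquad
Y=\beta\big(Val_{n-i}^{ev}(V)^{sm}\big).$$

\begin{lemma}\label{divide}
The operator $M$ is injective on $C(Gr_i(V))$. Moreover
$X\subset MX$ and $Y\subset MY$.
\end{lemma}
{\bf Proof.} We may assume $i\geq1$. Let $\tau_m$ be the character of
$\ch_m$. The operator
$$\pi_m=\dim\ch_m\int_{SO(n)}\overline{\tau_m(g)}\,g\,dg$$
acts in every continuous Fr\'echet representation of $SO(n)$ and
commutes with continuous equivariant maps. On $C(Gr_i(V))$ it is the
orthogonal projection onto $\ch_m$. If $Mf=0$, then
$\mu_m\pi_mf=\pi_mMf=0$ for all $m$, so $f=0$ by Lemma \ref{bound}.

Let $\phi\in Val_i^{ev}(V)^{sm}$. The Casimir element $\Omega$ of
$SO(n)$ acts on the image of $\pi_m$ by the scalar
$\omega_m=\langle\lam_m,\lam_m+2\rho\rangle\geq
\langle\lam_m,\lam_m\rangle\geq|m|$, where $\rho$ is half the sum of
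the positive roots. Hence
$\pi_m\phi=(1+\omega_m)^{-N}\pi_m(1+\Omega)^N\phi$ for every $N$. For
any continuous seminorm $\nu$ on $Val_i^{ev}(V)^{sm}$ this gives
$$\nu(\pi_m\phi)\leq\frac{(\dim\ch_m)^2}{(1+|m|)^N}\,
\max_{g\in SO(n)}\nu\big(g(1+\Omega)^N\phi\big).$$
Both $\dim\ch_m$ and $|\mu_m|^{-1}$ grow at most polynomially in
$|m|$, and $N$ is arbitrary. So the series
$\tilde\phi=\sum_m\mu_m^{-1}\pi_m\phi$ converges absolutely in
$Val_i^{ev}(V)^{sm}$, and
$$M\alpha\tilde\phi=\sum_m\pi_m\alpha\phi=\alpha\phi.$$
Thus $X\subset MX$. The same argument with $\beta$ in place of
$\alpha$ gives $Y\subset MY$. \qed

\medskip
{\bf Proof} of Theorem \ref{main}. As $M\circ\alpha$ is injective,
Lemma \ref{radon} shows that $\cl^{n-2i}$ is injective on
$Val_i^{ev}(V)$. Hence so is $\cl^p$ for $p\leq n-2i$.

Since $\cl$ and $\Lambda$ preserve smoothness, Lemma \ref{radon} also
gives $MX\subset Y$ and $MY\subset X$. Together with Lemma
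\ref{divide} this yields
\begin{equation}\label{chain}
Y\subset MY\subset X\subset MX\subset Y.
\end{equation}
So $MX=Y$. By Lemma \ref{radon} and the injectivity of $\beta$, the
operator $\cl^{n-2i}$ maps $Val_i^{ev}(V)^{sm}$ onto
$Val_{n-i}^{ev}(V)^{sm}$. Its inverse is continuous by the open
mapping theorem. \qed

\section{The hard Lefschetz theorem for mixing with the ball.}

The other equalities forced by (\ref{chain}) recover two results of
\cite{alesker-jdg}: the hard Lefschetz theorem for the operator
$$(\Lambda_D\phi)(K)=\frac{d}{d\eps}\Big|_{\eps=0^+}\phi(K+\eps D),$$
and the duality for even valuations outside the middle degree.

\begin{corollary}
Let $0\leq i<n/2$.

1) The map
$\Lambda_D^{n-2i}:Val_{n-i}^{ev}(V)^{sm}\to Val_i^{ev}(V)^{sm}$ is an
isomorphism.

2) The relation $Kl_\psi(E^\perp)=Kl_\phi(E)$ defines a linear
bijection $\phi\mapsto\psi$ from $Val_i^{ev}(V)^{sm}$ onto
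$Val_{n-i}^{ev}(V)^{sm}$.
\end{corollary}
{\bf Proof.} Part 2) is the equality $X=Y$. Part 1) with $\Lambda$ in
place of $\Lambda_D$ follows from $MY=X$, Lemma \ref{radon} and the
injectivity of $M$. It remains to compare these two operators. By
McMullen's theorem \cite{mcmullen}, $\phi(K+\sum_j\eps_jA_j)$ is a
polynomial of degree at most $n$ in the $\eps_j\geq0$ for any convex
compact sets $A_j$. Hence
$A\mapsto\frac{d}{d\eps}|_{\eps=0^+}\phi(K+\eps A)$ is Minkowski
linear and continuous. Its value at $[0,v]$ is $(\Lambda_v\phi)(K)$.
The Gaussian average of the support functions of the segments
$[0,v]$ is the support function of a ball of positive radius.
Approximating this average by finite sums, we see that $\Lambda$ is a
positive multiple of $\Lambda_D$. \qed

\end{document}
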